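\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{CorC}{Corollary C}

\def\irr#1{{\rm Irr}(#1)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\norm#1#2{{\bf N}_{#1}(#2)}
\def\oh#1#2{{\bf O}_{#1}(#2)}
\def\Oh#1#2{{\bf O}^{#1}(#2)}
\def\zent#1{{\bf Z}(#1)}
\def\ov#1{\overline{#1}}
\def\cX{\mathcal{X}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\nq{\mathcal{N}_q}

\begin{document}

\title[Three primes in character degrees and class sizes]{Three primes in the character degrees and class sizes of solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dolfi proved in 1995 that, if a product of two distinct primes divides an irreducible character degree of a finite solvable group, then it also divides a conjugacy class size. We prove the same statement for three primes. More generally, we prove it for any number of primes, provided that the corresponding Sylow subgroups are either all abelian, or abelian for at most two of the primes.
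\end{abstract}

\maketitle

\section{Introduction}

The irreducible character degrees and the conjugacy class sizes of a finite group $G$ form two lists of divisors of $|G|$, and many theorems about one list have a counterpart for the other (see the surveys \cite{CC,Lew}). Direct implications from one list to the other are much rarer. The classical one concerns a single prime: if $p$ divides no class size, then $G$ has a central Sylow $p$-subgroup, and by It\^o's Theorem $p$ divides no character degree.

This leads to the following question, for each positive integer $k$.

\smallskip
\emph{If a product of $k$ distinct primes divides the degree of an irreducible character of $G$, does it divide the size of a conjugacy class of $G$?}
\smallskip

\noindent For $k=2$ the question asks whether the prime graph on character degrees is a subgraph of the prime graph on class sizes. It was answered affirmatively by S.~Dolfi for solvable groups (\cite{D}), and by C.~Casolo and S.~Dolfi for all finite groups (\cite{CD}). Some restriction on the divisor is needed, since an extraspecial group of order $p^5$ has a character of degree $p^2$ and no class of size larger than $p$. I.M.~Isaacs, T.M.~Keller, U.~Meierfrankenfeld and A.~Moret\'o conjectured in \cite{IKMM} that the whole degree of a \emph{primitive} character divides a class size, but a solvable counterexample is given in the recent preprint \cite{Y}.

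For $k\geq 3$ the question is no longer one about prime graphs, because three pairwise adjacent primes need not divide a common class size. To our knowledge it has remained open, even for solvable groups. We settle the case $k=3$ for these groups.

\begin{ThmA}
Let $G$ be a finite solvable group, and let $p,q,r$ be distinct primes. If $pqr$ divides the degree of an irreducible character of $G$, then $pqr$ divides the size of a conjugacy class of $G$.
\end{ThmA}

Theorem~A is a consequence of the next result, in which the number of primes is not bounded.

\begin{ThmB}
Let $G$ be a finite solvable group, let $\chi\in\irr G$, and let $\alpha$ be a set of prime divisors of $\chi(1)$ for which the Sylow subgroups of $G$ are abelian. Then the following conclusions hold.
\begin{enumerate}[\upshape (a)]
\item Some class size of $G$ is divisible by all the primes in $\alpha$.
\item If $|\alpha|\leq 2$, then some class size of $G$ is divisible by all the primes in $\alpha$ and by all the primes for which the Sylow subgroups of $G$ are non-abelian.
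\end{enumerate}
\end{ThmB}

Let $\sigma(G)$ and $\sigma^*(G)$ be the largest number of distinct primes dividing a single character degree and a single class size, respectively. For solvable groups, J.~Zhang's bound in \cite{Z} on the number of primes dividing the class sizes gives $\sigma(G)\leq 4\sigma^*(G)$. Theorem~B improves this.

\begin{CorC}
If $G$ is a finite solvable group, then $\sigma(G)\leq\max\{\sigma^*(G),\,2\sigma^*(G)-2\}$.
\end{CorC}

We do not settle the question for $k\geq 4$, beyond the cases covered by Theorem~B, and we do not treat non-solvable groups.

Part (a) of Theorem~B is proved in Section~3, by comparing the orbits on characters with the orbits on a coset, one chief factor at a time. For part (b) we modify the primary components of an element one after another, and the difficulty is not to lose the primes of $\alpha$ on the way. In Section~4 the problem is reduced to a module in which each non-zero vector is fixed by exactly one Sylow $q$-subgroup. The use of such modules, together with primitive prime divisors, is a well-established technique in the study of both prime graphs (see \cite{ACDPS,C,CDPS,DKP}). Two configurations built on such a module are analyzed in Section~5, and the proofs are completed in Section~6.

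\section{Preliminaries}

All groups are finite. For a prime $r$, we write $x_r$ and $x_{r'}$ for the $r$-part and the $r'$-part of an element $x$. We say that $x$ is \emph{$r$-good} in $G$ if $r$ divides $|x^G|$, that is, if $x$ centralizes no Sylow $r$-subgroup of $G$. For a set of primes $\omega$, we say that $x$ is \emph{$\omega$-good} if it is $r$-good for all $r\in\omega$. Note that $x$ is $r$-good whenever one of its powers, or its image in some factor group, is $r$-good.

If $G$ is solvable, we define $Y_r=Y_r(G)$ by
\[Y_r/\oh{r'}G=\zent{\oh r{G/\oh{r'}G}}.\]
By the Hall--Higman Lemma, every element outside $Y_r$ is $r$-good. In particular, an element acting non-trivially on a chief factor of $r$-power order lies outside $Y_r$ and is $r$-good.

Let $X$ be a solvable group with an abelian Sylow $q$-subgroup $Q$. Then $\oh{q'}XQ$ is normal in $X$, and we set
\[J_q(X)=[\oh{q'}X,Q]=\Oh q{\Oh{q'}X}.\]
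Writing $J=J_q(X)$, we have $\Oh{q'}X=JQ$ and $J=[J,Q]$, and $J=1$ if and only if $Q$ is normal. The formation of $J$ commutes with taking factor groups. A chief factor of $X$ of the form $J/J_1$ will be called a \emph{top factor} for $q$.

\begin{lemma}\label{top}
With this notation, let $E=J/J_1$ be a top factor for $q$, of order a power of the prime $t$. Then the following conclusions hold.
\begin{enumerate}[\upshape (a)]
\item $\cent EQ=1$ and $X/J_1=E\rtimes K$, where $K$ is the normalizer of $QJ_1/J_1$.
\item If $g\in K$ and $e\in E\setminus[E,g]$, then $eg$ is $q$-good in $X/J_1$.
\item Every Sylow $t$-subgroup of $X$ is generated by its $q$-good elements.
\end{enumerate}
\end{lemma}

\begin{proof}
The subgroup $\cent EQ=\cent E{JQ}$ is $X$-invariant, and it is proper because $J=[J,Q]$. So it is trivial, and (a) follows by the Frattini Argument. If $eg$ centralizes a Sylow $q$-subgroup, then $eg\in K^f$ for some $f\in E$, whence $eg=g^f$ and $e\in[E,g]$. This proves (b). For every $t$-element $g\in K$ we have $[E,g]<E$. Hence, by (b), a Sylow $t$-subgroup of $X/J_1$ is generated by $q$-good elements, and (c) follows by taking preimages.
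\end{proof}

\begin{lemma}\label{hall}
Let the solvable group $X$ act on the finite sets $\cA$ and $\cB$, and let $\omega$ be a finite set of primes. Assume that, for every $\omega_0\subseteq\omega$ and every Hall $\omega_0$-subgroup $H$ of $X$, the group $\norm XH$ has the same number of orbits on the fixed points of $H$ in $\cA$ and in $\cB$. Then $\cA$ and $\cB$ contain the same number of $X$-orbits whose size is divisible by all the primes in $\omega$.

In particular, this conclusion holds for $W$ and $\irr W$, whenever $X$ acts by automorphisms on an abelian $p$-group $W$ with $p\notin\omega$.
\end{lemma}

\begin{proof}
By Hall's theorems, the size of an orbit is an $\omega_0'$-number if and only if the orbit contains a point fixed by $H$, and then its $H$-fixed points form a single $\norm XH$-orbit. The first claim follows by inclusion and exclusion. For the second, the $H$-fixed characters of $W$ can be identified with the characters of $\cent WH$, and Brauer's Permutation Lemma applies.
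\end{proof}

We denote the stabilizer of a point $\lambda$ in a group $K$ by $K_\lambda$.

\begin{lemma}\label{pair}
Let $X=E\rtimes K$ be solvable, where $E$ is an abelian $p$-group. Let $\lambda\in\irr E$ and $g\in K_\lambda$, and let $\omega$ be a set of prime divisors of $|K:\cent{K_\lambda}g|$ with $p\notin\omega$. Then $eg$ is $\omega$-good in $X$ for some $e\in E$.
\end{lemma}

\begin{proof}
Set $C=\cent Kg$, and let $\omega_0$ consist of the primes in $\omega$ that do not divide $|K:C|$. Then $\lambda$ is a character of $W=E/[E,g]$ whose $C$-orbit has size divisible by all the primes in $\omega_0$. By Lemma~\ref{hall}, some $w=e[E,g]\in W$ has the same property. The claim follows because $\cent X{eg}\leq EC_w$.
\end{proof}

Let $H$ act on an elementary abelian $p$-group $V$. Following \cite{C}, we say that $(H,V)$ \emph{satisfies $\nq$} if $q$ divides $|H:\cent HV|$ and the stabilizer of each non-trivial element of $V$ contains a Sylow $q$-subgroup of $H$ as a normal subgroup. We write $\Gamma(V)$ for the group of maps $v\mapsto av^\varphi$ on a field of order $|V|$, where $a\neq 0$ and $\varphi$ is a field automorphism, and $\Gamma_0(V)$ for the subgroup of multiplications. We need the following two known facts, and only for solvable groups.

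\begin{theorem}\label{known}
Assume that $(H,V)$ satisfies $\nq$. Then $V$ is an irreducible $H$-module. If moreover $H$ has a normal $q$-complement, then $H/\cent HV$ acts on $V$ as a subgroup of $\Gamma(V)$.
\end{theorem}

\begin{proof}
See Lemma~2.1 and Theorem~2.2(b) of \cite{ACDPS}. The first claim is due to Zhang, and the second is from \cite{DKP}.
\end{proof}

\begin{lemma}\label{semilinear}
Let $H$ be a solvable group with an abelian Sylow $q$-subgroup $Q$, acting faithfully on an elementary abelian group $V$ of order $p^n$, where $p\neq q$. Assume that $(H,V)$ satisfies $\nq$, and set $R=J_q(H)$ and $m=n/|Q|$. Then the following conclusions hold.
\begin{enumerate}[\upshape (a)]
\item $q$ is odd, $|\cent VQ|=p^m$, and $R$ is cyclic of order $(p^n-1)/(p^m-1)$.
\item $R$ has a subgroup $T$ whose order is a primitive prime divisor of $p^n-1$, and $Q$ acts faithfully on $T$.
\item $H\leq\Gamma(V)$, and $V$ and $\irr V$ are isomorphic $H$-sets.
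\end{enumerate}
\end{lemma}

\begin{proof}
Theorem~\ref{known} yields $RQ\leq\Gamma(V)$. Hence $R=[R,Q]\leq\Gamma_0(V)$ is cyclic, and $\cent RQ=1$. As $Q$ fixes a non-zero vector, it is conjugate to a group of field automorphisms, and so $|\cent VQ|=p^m$. Each non-zero vector is fixed by exactly one of the $|R|$ conjugates of $Q$, which gives the order of $R$. Since $q$ does not divide $|R|$, we cannot have $q=2$, nor $p^n=2^6$ (where $q=3$ and $|R|=21$). Thus $n\geq3$, and (b) follows from Zsigmondy's Theorem.

Now $R$ is an irreducible abelian normal subgroup of $H$, so $H\leq\Gamma(V)$ by \cite[Theorem~2.1]{MW}. If $\irr V$ is identified with $V$ by the trace form, then the map $v\mapsto av^\varphi$ acts on $\irr V$ as $v\mapsto a^{-1}v^\varphi$. Hence inversion in the field gives an isomorphism of $H$-sets.
\end{proof}

Standard facts on coprime actions, Clifford Theory and character triples will be used without reference (see \cite{Is}). The same applies to It\^o's Theorem: a prime divides no character degree of a solvable group if and only if the corresponding Sylow subgroup is abelian and normal.

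\section{About abelian Sylow subgroups}

For the sake of induction, we prove Theorem~B(a) for character triples. Given a character triple $(G,N,\theta)$, we call $gN\in G/N$ \emph{$\theta$-regular} if $\theta$ extends to $\langle N,g,c\rangle$ for every $c\in G$ with $[g,c]\in N$. The following lemma is a version, for a single coset, of Gallagher's count in \cite{Ga}.

\begin{lemma}\label{count}
Let $Z\leq M$ be normal subgroups of a group $X$, with $Z$ central, and let $\lambda\in\irr Z$ be faithful. Let $gM$ be central in $X/M$. Denote by $\cA$ the set of $g$-invariant $\eta\in\irr{M|\lambda}$ such that $gM$ is $\eta$-regular in $X_\eta/M$, and by $\cB$ the set of $\lambda$-regular elements $xZ$ of $X/Z$ with $x\in gM$. Then the following conclusions hold.
\begin{enumerate}[\upshape (a)]
\item $X$ has the same number of orbits on $\cA$ and on $\cB$.
\item Assume that $X$ is solvable, $M$ is abelian and $M/Z$ is a $p$-group. If $\omega$ is a finite set of primes with $p\notin\omega$, then $\cA$ and $\cB$ contain the same number of orbits of size divisible by all the primes in $\omega$.
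\end{enumerate}
\end{lemma}

\begin{proof}
Consider the space of complex functions $f$ on $gM$ that are constant on $X$-classes and satisfy $f(xz)=\lambda(z)f(x)$ for $z\in Z$. An element $xZ$ is $\lambda$-regular if and only if $x$ is not conjugate to $xz$ for any $1\neq z\in Z$. So the dimension of this space is the number of orbits on $\cB$.

For each $g$-invariant $\eta\in\irr{M|\lambda}$, choose an extension $\hat\eta$ to $M\langle g\rangle$. The restrictions of these extensions to $gM$ form a basis for the $M$-invariant functions on $gM$ that satisfy $f(xz)=\lambda(z)f(x)$. The group $X$ permutes the lines that they span. An element $c\in X_\eta$ acts trivially on the line of $\hat\eta$ if and only if it fixes $\hat\eta$, that is, if and only if $\eta$ extends to $\langle M,g,c\rangle$. Hence the dimension is also the number of orbits on $\cA$, and (a) is proved.

For (b) we check the hypothesis of Lemma~\ref{hall}. Let $H$ be a Hall $\omega_0$-subgroup of $X$, where $\omega_0\subseteq\omega$, and set $X_0=\norm XH$ and $M_0=\cent MH$. The $p$-complement of $M$ lies in $Z$, so $M=M_0\times[M,H]$ and $X_0\cap M=M_0$. Since $g$ normalizes $HM$, the Frattini Argument allows us to take $g\in X_0$. Then $gM_0$ is central in $X_0/M_0$, and $[g,H]\leq H\cap M\leq Z$. Let $\cA_0$ and $\cB_0$ be the sets defined by $X_0$, $M_0$ and $g$. By (a), it is enough to identify them, as $X_0$-sets, with the fixed points of $H$ in $\cA$ and $\cB$. We will use that $C=C'\norm CH$ whenever $H\leq C\leq X$, again by the Frattini Argument.

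The elements of $gM/Z$ fixed by $H$ are those of $gM_0/Z$. Let $xZ$ be one of them, with centralizer $C/Z$ in $X/Z$. It is $\lambda$-regular if and only if the homomorphism $c\mapsto[x,c]$ from $C$ to $Z$ is trivial, and this can be tested on $\norm CH$. So the fixed points of $H$ in $\cB$ form the set $\cB_0$.

Similarly, restriction identifies the $H$-invariant characters in $\irr{M|\lambda}$ with $\irr{M_0|\lambda}$. If such a character $\eta$ is $g$-invariant, then it lies in $\cA$ if and only if the linear character $c\mapsto\eta([g,c])$ of $X_\eta$ is trivial. This can be tested on $\norm{X_\eta}H$, so the fixed points of $H$ in $\cA$ correspond to $\cA_0$.
\end{proof}

\begin{proposition}\label{abelian}
Let $(G,N,\theta)$ be a character triple with $G/N$ solvable, let $\chi\in\irr{G|\theta}$, and let $\alpha$ be a set of prime divisors of $\chi(1)/\theta(1)$. Assume that, for every $q\in\alpha$, a Sylow $q$-subgroup $Q/N$ of $G/N$ is abelian and $\theta$ extends to $Q$. Then $G/N$ has a $\theta$-regular element which is $\alpha$-good in $G/N$.
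\end{proposition}

\begin{proof}
We argue by induction on $|G:N|$, the case $G=N$ being trivial. Hypotheses and conclusion are preserved by isomorphisms of character triples. So we can assume that $N=Z$ is central and $\theta=\lambda$ is faithful. Then $G$ is solvable, and its Sylow $q$-subgroups are abelian for $q\in\alpha$.

Let $M/Z$ be a chief factor of $G$, of $p$-power order, so that $M$ is nilpotent. Let $\varphi\in\irr M$ lie under $\chi$, let $I=G_\varphi$, and let $\psi\in\irr{I|\varphi}$ be the Clifford correspondent of $\chi$. If $q\in\alpha$ and $Q_1/M$ is a Sylow $q$-subgroup of $I/M$, then $\varphi$ extends to $Q_1$. Indeed, its $q'$-factor extends by coprimality, and its $q$-factor extends because $Q_1/\oh{q'}M$ is abelian. By induction, $I/M$ has a $\varphi$-regular element $gM$ that is $q$-good in $I/M$ for every $q\in\alpha$ dividing $\psi(1)/\varphi(1)$.

Let $X/M$ be the centralizer of $gM$ in $G/M$. The degree $\varphi(1)$ is a power of $p$, and $M$ is abelian if $p\in\alpha$. So no prime in $\alpha$ divides $\varphi(1)$. Since $\chi(1)=|G:I|\psi(1)$, every prime in $\alpha$ divides $|G:X_\varphi|$. Let $\omega$ be the set of primes in $\alpha$ not dividing $|G:X|$. They all divide $|X:X_\varphi|$. Also $p\notin\omega$, because for $p\in\alpha$ the Sylow $p$-subgroups of $G$ centralize $M$.

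In the notation of Lemma~\ref{count}, we have $\varphi\in\cA$. If $M$ is abelian, then part (b) of that lemma gives $xZ\in\cB$ which is $\omega$-good in $X/Z$. Otherwise $\zent M=Z$, and $\varphi$ is the only character in $\irr{M|\lambda}$. Then $\omega$ is empty, and part (a) gives the same conclusion. The centralizer of $xZ$ in $G/Z$ lies in $X/Z$, so $xZ$ is $\lambda$-regular and $\alpha$-good in $G/Z$.
\end{proof}

Theorem~B(a) is the case $N=1$ of this proposition.

\section{A reduction}

In this section $G$ is a solvable group, $\tau$ is the set of primes for which its Sylow subgroups are non-abelian, and $\alpha$ is a set of primes for which they are abelian and not normal. For $r\in\tau$ the Sylow $r$-subgroups of $Y_r$ are abelian, so $r$ divides $|G:Y_r|$.

Let $\ov G=G/N$ be a factor group, and let $r\in\tau$. We call an $r$-element of $\ov G$ \emph{free} if it is the image of an $r$-element of $G\setminus Y_r$. If $Y_r$ does not contain a Sylow $r$-subgroup of $N$, then all the $r$-elements of $\ov G$ are free. Otherwise $NY_r/Y_r$ is an $r'$-group, and the non-free $r$-elements are exactly those lying in $\ov{Y_r}$. In both cases, \emph{every non-empty generating set of a Sylow $r$-subgroup of $\ov G$ contains a free element}.

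An element $x\in\ov G$ is \emph{admissible} if it is $\alpha$-good and, for every $r\in\tau$ dividing its order, either $x$ is $r$-good or $x_r$ is free. A subset $\cX$ of $\ov G$ is \emph{closed} if it has the following property:
\begin{itemize}
\item[$(*)$] if $x\in\cX$ centralizes a Sylow $r$-subgroup $P$ of $\ov G$, where $r\in\tau$ and $x_r$ is not free, then $x_{r'}y\in\cX$ for some free $y\in P$.
\end{itemize}

\begin{lemma}\label{closed}
\begin{enumerate}[\upshape (a)]
\item Every non-empty closed set contains an element $x$ such that, for all $r\in\tau$, either $x$ is $r$-good or $x_r$ is free. In particular, a non-empty closed set of $\alpha$-good elements contains an admissible element.
\item If a factor group of $G$ has an admissible element, then $G$ has an $(\alpha\cup\tau)$-good element.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose $x$ in the set so that $x_r$ is free for as many $r\in\tau$ as possible.

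For (b), let $u\in G/N$ be admissible. The elements $x$ such that $x_r=u_r$ for every prime $r$ dividing the order of $u$ form a closed set of $\alpha$-good elements. By (a), we can therefore assume that, for all $r\in\tau$, either $u$ is $r$-good or $u_r$ is free.

We claim that the set of preimages of $u$ is closed in $G$. Let $x$, $r$ and $P$ be as in $(*)$. Then $u$ is not $r$-good, so $u_r$ is free although $x_r\in Y_r$. Hence there exists $n\in(P\cap N)\setminus Y_r$, and we can take $y=x_rn$. Now (a) gives the conclusion, because the elements of $G\setminus Y_r$ are $r$-good.
\end{proof}

\begin{proposition}\label{reduction}
Let $\alpha=\{q,s\}$ consist of two primes, and assume that no factor group of $G$ has an admissible element. Let $E=J_s(G)/J_1$ be a top factor for $s$, and write $\ov G=G/J_1=E\rtimes K$ as in Lemma~\ref{top}. Then, for every non-principal $\lambda\in\irr E$, the group $K_\lambda$ contains a Sylow $q$-subgroup of $K$ as a normal subgroup. Moreover, if $q$ does not divide $|K:\cent KE|$, then $J_q(G)<J_s(G)$.
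\end{proposition}

\begin{proof}
Let $p$ be the prime dividing $|E|$, and set $C=\cent KE$ and $H=K/C$. The Sylow $s$-subgroup $S$ of $K$ is normal in $K$ and $\cent ES=1$. So $|E|>2$, and all non-trivial $K$-orbits on $E$ and on $\irr E$ have size divisible by $s$.

Suppose first that $q$ does not divide $|H|$, and that $J_q(K)\neq1$. Take a top factor for $q$ in $K$, of $t$-power order, and a $t$-element $g\in J_q(K)\leq C$ with non-trivial image in it. Then $g$ is $q$-good. If $t\neq p$, consider the set of all $x\in\ov G$ such that $x_p$ is $s$-good and $x_t$ is $q$-good. It contains $eg$ for $1\neq e\in E$, and it is closed by Lemma~\ref{top}(c). This is impossible by Lemma~\ref{closed}(a). If $t=p$, let $P$ be a Sylow $p$-subgroup of $K$ containing $g$. The elements $ey$, where $y\in P$ is $q$-good in $K$ and $e\in E\setminus[E,y]$, are $\alpha$-good. They generate $EP$, since those with $y=g$ already generate a subgroup containing $E$. So one of them is free, hence admissible, again a contradiction.

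Thus, if $q$ does not divide $|H|$, then $K$ has a normal Sylow $q$-subgroup. So does $\ov G$, whence $J_q(G)\leq J_1$ and both conclusions hold. From now on we assume that $q$ divides $|H|$. Note that then $p\neq q$, as the Sylow $q$-subgroups are abelian. We proceed in four steps, in which $\lambda$ is any non-principal character of $E$.

\medskip
\noindent{\bf (a)} {\sl Let $D$ be either $1$ or $C$. Suppose that $q$ does not divide $|K:K_\lambda|$ and that the Sylow $q$-subgroups of $K_\lambda/D$ are not normal. Then there is $g\in C$ with $q$-good image in $K_\lambda/D$ such that, for every $r\in\tau$, either $r$ divides $|K:\cent{K_\lambda}g|$ or $g_r$ is free in $K\simeq G/J_s(G)$.}

Take a top factor for $q$ in $K_\lambda/D$, of $t$-power order. Among the elements $g\in K_\lambda$ such that $g_t$ has $q$-good image in $K_\lambda/D$, choose one with $g_r$ free in $K$ for as many $r\in\tau$ as possible. If $\cent{K_\lambda}g$ contains a Sylow $r$-subgroup of $K$, then $g_r$ can be replaced by a free element of that subgroup (for $r=t$ use Lemma~\ref{top}(c)). So $g_r$ is already free.

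It remains to show that $g\in C$. By Lemma~\ref{pair}, some $x=eg$ is $r$-good for every prime $r\neq p$ dividing $|K:\cent{K_\lambda}g|$. These primes include $q$ and $s$. For the other primes $r\in\tau\setminus\{p\}$ the element $x_r$ is free, because all the $r$-elements of the coset $Eg_r$ are conjugate. If $g\notin C$, then $x$ is also $p$-good, hence admissible.

\medskip
Taking $D=C$ in (a), we see that \emph{if $q$ does not divide $|H:H_\lambda|$, then $H_\lambda$ has a normal Sylow $q$-subgroup}.

\medskip
\noindent{\bf (b)} {\sl If $y\in H_\lambda$ has order $p$, then $q$ does not divide $|H:\cent{H_\lambda}y|$.}

Otherwise, we apply Lemma~\ref{pair} to a $p$-element $g\in K_\lambda$ that maps to $y$. We obtain an $\alpha$-good $p$-element $eg$. It acts non-trivially on $E$, so it is admissible.

\medskip
\noindent{\bf (c)} {\sl The pair $(H,\irr E)$ satisfies $\nq$.}

We have to show that no orbit on $\irr E$ has size divisible by $q$. If there is such an orbit, then by Lemma~\ref{hall} some $v\in E$ has $|H:H_v|$ divisible by $q$. This $v$ is $\alpha$-good. If $p$ does not divide $|H|$, let $P\leq C$ be a Sylow $p$-subgroup of $K$. The elements $v^hy$, with $h\in H$ and $y\in P$, are $\alpha$-good and generate $E\times P$. So one of them is admissible, a contradiction.

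Hence $p$ divides $|H|$. As $v$ is not admissible, it is not $p$-good, and it is fixed by some $y\in H$ of order $p$. Set $X=\cent Hy$ and $W=E/[E,y]$, so that $\irr W$ is the group of $y$-invariant characters of $E$. By (b) and the remark after (a), the stabilizer in $X$ of each non-principal character of $W$ contains a Sylow $q$-subgroup of $H$ as a normal subgroup. Such a subgroup acts non-trivially on $\irr W$, by Thompson's $P\times Q$ Lemma. So $(X,\irr W)$ satisfies $\nq$, and $W$ is an irreducible $X$-module by Theorem~\ref{known}.

Now $y-1$ is a nilpotent $X$-endomorphism of $E$ with cokernel $W$. The image of its last non-zero power is therefore isomorphic to $W$, and it lies in $\cent Ey$. Since $|\cent Ey|=|W|$, we get $\cent Ey\simeq W$. By Lemma~\ref{hall}, no $X$-orbit on $W$ has size divisible by $q$. Thus $v$ is fixed by a Sylow $q$-subgroup of $X$, which is a Sylow $q$-subgroup of $H$. This is a contradiction.

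\medskip
\noindent{\bf (d)} {\sl The group $K_\lambda$ has a normal Sylow $q$-subgroup.}

Assume the contrary, and take $g\in C$ as in (a), with $D=1$. By (c) and Lemma~\ref{semilinear}(c), there is $v\in E$ with $K_v=K_\lambda$. The centralizer of $x=vg$ is $E\cent{K_\lambda}g$. So $x$ is $\alpha$-good and, for every $r\in\tau\setminus\{p\}$, either $x$ is $r$-good or $x_r$ is free. As $x$ is not admissible, we conclude that $p\in\tau$, that $g_p$ is free in $K$, and that $x_p=vg_p$ is not free in $\ov G$.

Thus $Y_p$ contains a Sylow $p$-subgroup of $J_1$, and $vg_p\in\ov{Y_p}$. If $E\leq\ov{Y_p}$, then $Y_p$ contains a Sylow $p$-subgroup of $J_s(G)$ and $g_p\in\ov{Y_p}$, so $g_p$ is not free in $K$. Hence $E\cap\ov{Y_p}=1$. Then $\ov{Y_p}\cap ES$ is a normal $s$-subgroup containing $[\ov{Y_p},S]$, and so $\ov{Y_p}\leq\norm{\ov G}S=K$. This is impossible, because $v\neq1$.
\end{proof}

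\section{Two special configurations}

Proposition~\ref{reduction} will lead us to the following setting, which we keep throughout this section. The primes $p,q,s$ are distinct, and $K=P\rtimes A$, where $P$ is a $p$-group and $A$ is a solvable $p'$-group. We assume that:
\begin{itemize}
\item $A=RSQ$, where $S$ is an abelian normal Sylow $s$-subgroup, $Q$ is an abelian Sylow $q$-subgroup, and $R=J_q(A)$;
\item $E=P/P_1$ is a chief factor of $K$ such that $(A,E)$ satisfies $\nq$, $\cent ES=1$, and $R$ acts faithfully on $E$.
\end{itemize}
We apply Lemma~\ref{semilinear} to $A/\cent AE$, and use its notation $n$, $m$ and $T\leq R$. Note that $R$ is cyclic, $RS$ is abelian and $A'=R$.

\begin{lemma}\label{centre}
Assume that some $z\in\zent P$ is $q$-good in $K$ and has $\cent Rz=1$. Then $P\setminus P_1$ contains an element that is $q$-good in $K$.
\end{lemma}

\begin{proof}
Assume the contrary, and set $Z=\zent P$ and $C=\cent PQ$. Fix $1\neq e\in\cent EQ$, and view $e$ as a coset of $P_1$. As $Q$ is the only Sylow $q$-subgroup of $A$ fixing $e$, every element of $e$ is centralized by a $P$-conjugate of $Q$. So the $P$-classes contained in $e$ have representatives $c_1,\dots,c_k$ in $C$. We have
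\[|c_i^P|=\frac{|c_i^C|\,|P:C|}{|\cent P{c_i}:\cent C{c_i}|}\leq\frac{|c_i^C|\,|P:C|}{|Z:\cent ZQ|}.\]
Also $\sum|c_i^P|=|P|/p^n$ and $\sum|c_i^C|\leq|C\cap e|=|C|/p^m$. It follows that
\[|Z:\cent ZQ|\leq p^{n-m}.\]

The left-hand side is the product of the numbers $|U:\cent UQ|$, where $U$ runs over the factors of an $RQ$-composition series of $Z$. As $\cent Rz=1$, the group $T$ acts non-trivially on one of these factors, say $U$. Then $\cent UT=1$ and $|U|\geq p^n$. The subgroup $Q_0=\cent QE$ is central in $RQ$. Either it acts non-trivially on $U$, and $\cent UQ=1$, or $U$ is a module for the Frobenius group $TQ/Q_0$, and $|\cent UQ|=|U|^{m/n}$ by \cite[Theorem~15.16]{Is}.

The displayed bound now forces $|U|=p^n$ and $|\cent UQ|=p^m$. It also forces $Q$, and hence $R=[R,Q]$, to centralize all the other factors. So we can write $Z=\cent Z{RQ}\times U$. The cyclic group $R$ acts faithfully and irreducibly on $U$, hence fixed-point freely. Two distinct conjugates of $Q$ generate a subgroup that meets $R$ non-trivially. Therefore the subgroups $\cent U{Q^h}$, for $h\in R$, intersect pairwise trivially. Together they contain $|R|(p^m-1)=p^n-1$ non-trivial elements, so they cover $U$. Thus $z$ is centralized by a conjugate of $Q$, a contradiction.
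\end{proof}

\begin{lemma}\label{module}
Assume that $P_1=\Phi(P)$, and let $K$ act on an elementary abelian $\ell$-group $M\neq1$, where $\ell\neq p$ and $\cent MP=1$. Then $M\rtimes K$ has an irreducible character of degree divisible by $qs$.
\end{lemma}

\begin{proof}
Assume the contrary, and let $V$ be an irreducible $K$-submodule of $\irr M$, written additively. Note that $\cent VP=0$. Every $\mu\in V$ extends to its inertia subgroup, so Clifford Theory and It\^o's Theorem yield:
\begin{itemize}
\item[$(\dagger)$] if one of the primes $q,s$ divides $|K:K_\mu|$, then $K_\mu$ contains a Sylow subgroup of $K$ for the other prime as a normal subgroup.
\end{itemize}
Set $\ov P=P/\cent PV$ and $Z=\zent{\ov P}$. We have $\ov P/\Phi(\ov P)\simeq E$.

Suppose first that $Z$ is not cyclic. By grouping the homogeneous components of $V_Z$, we get a decomposition $V=\bigoplus_{i\in\Omega}V_i$, where $|\Omega|>1$, $K$ acts primitively on $\Omega$, and $P$ acts trivially on $\Omega$. As $A'=R$ is cyclic, $|\Omega|$ is a prime $r$. If $R$ acts trivially on $\Omega$, then $K$ induces a cyclic group of order $r\in\{q,s\}$. Otherwise $K$ induces a group of affine maps of ${\rm GF}(r)$, in which $RS$ induces the translations and $Q$ acts non-trivially; in this case $r\geq7$.

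Assume that $K$ induces a cyclic group of order $s$. Then $PRQ$ stabilizes each $V_i$, and $(PRQ,V_i)$ satisfies $\nq$ by $(\dagger)$. By Theorem~\ref{known}, $PRQ$ induces a metabelian group on $V_i$. This is impossible, because $P=[P,R]\leq(PRQ)''$.

In the other cases there are non-empty subsets $\Delta$ and $\Delta\cup\{j\}$ of $\Omega$, with $j\notin\Delta$, neither of which is stabilized by a Sylow $q$-subgroup. If $r=q$, take subsets of sizes $1$ and $2$. In the affine case, take $\Delta=\{0,1\}$ and $j=-1$: an affine map of odd order that stabilizes $\{0,1\}$ or $\{0,1,-1\}$ is the identity. If $r=s$, then $\Delta$ is not stabilized by a Sylow $s$-subgroup either, and a vector with support $\Delta$ violates $(\dagger)$. So $r\neq s$, and $PS$ stabilizes each $V_i$.

Fix a vector $\mu$ with support $\Delta$. By $(\dagger)$ it is fixed by a unique Sylow $s$-subgroup $S_0$ of $K$. For $0\neq\nu\in V_j$, some Sylow $s$-subgroup fixes $\mu+\nu$, again by $(\dagger)$. This subgroup fixes both $\mu$ and $\nu$, so it is $S_0$. Thus $S_0$ centralizes $V_j$, and so does $P=[P,S_0]$, a contradiction.

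Suppose now that $Z$ is cyclic. Then $R=A'$ centralizes $Z$, and $\ov P$ is non-abelian because $E$ is not cyclic. Let $B/Z$ be a minimal $K$-invariant subgroup of $\zent{\ov P/Z}$. Commutation embeds $B/Z$ in ${\rm Hom}(E,Z)$, on which $R$ acts faithfully and irreducibly. So $B/Z\simeq{\rm Hom}(E,Z)$.

If $B$ is non-abelian, then $R$ preserves a non-degenerate alternating form on $B/Z$. An eigenvalue $\zeta$ of a generator of $R$ then satisfies $\zeta^{-1}=\zeta^{p^i}$ for some $0\leq i<n$. Thus $|R|$ divides $p^i+1$, and the primitive prime divisor $|T|$ forces $i=n/2$. This contradicts $|R|>p^{n-m}+1$. Hence $B$ is abelian, and $B=Z\times[B,R]$ with $[B,R]$ elementary abelian.

Let $\Omega$ be the set of complements for $Z$ in $B$. The group $E$ acts regularly on $\Omega$ by conjugation, and $A$ fixes the point $[B,R]$. So $K$ induces on $\Omega$ the primitive group $E\rtimes(A/\cent AE)$, whose order is divisible by $qs$. Since $Z$ acts fixed-point freely on $V$ and $B$ has exponent $|Z|$, the kernel of each irreducible constituent of $V_B$ belongs to $\Omega$. Therefore
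\[V=\bigoplus_{D\in\Omega}\cent VD,\]
and all the summands are non-zero.

By a theorem of Gluck (\cite[Theorem~5.6]{MW}), a primitive solvable group of degree larger than $9$ has a subset with trivial stabilizer. A vector supported on such a subset violates $(\dagger)$. So $|E|\leq 9$, which means $|E|=8$, $q=3$ and $s=7$. Let $\mu$ have support $\{D_1,D_2\}$, with $D_1\neq D_2$. Then $7$ divides $|K:K_\mu|$, so a Sylow $3$-subgroup of $K$ is normal in $K_\mu$. It centralizes $\cent B\mu=D_1\cap D_2$, whose image in $B/Z$ has index $2$. Hence it centralizes $B/Z$, and so does $R$. This is the final contradiction.
\end{proof}

\section{Proof of the main results}

One more lemma is needed, to replace a primary component of an element without enlarging its centralizer in a given normal subgroup.

\begin{lemma}\label{merge}
Let $B\leq K$ be normal subgroups of a group $X$, where $B$ is an abelian $r$-group and $K/B$ is an $r'$-group. Let $x\in X$ centralize a Sylow $r$-subgroup $P$ of $X$, and assume that $x_r\in B$. Then, for every $y\in P$, there exists $y'\in yB$ such that $\cent K{x_{r'}y'}\leq\cent Kx$.
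\end{lemma}

\begin{proof}
The group $D=\cent K{x_{r'}}$ contains $B$ and is normalized by $y$. Set $D_1/B=\cent{D/B}y$. The $r'$-group $D_1/B$ acts by affine maps on the $B$-classes contained in $yB$, which are the cosets of $[B,y]$. By coprimality it fixes one of them. So the set of these classes is isomorphic to $B/[B,y]$ as a $D_1$-set.

For every subgroup $U$ of $D_1/B$, the fixed points of $U$ on $\cent By$ and on $B/[B,y]$ can be identified with the kernel and the cokernel of $y-1$ on $\cent BU$. Their numbers are equal, so $\cent By$ and $B/[B,y]$ are isomorphic $D_1$-sets. As $x_r\in\cent By$, there is $y'\in yB$ whose $B$-class has stabilizer $\cent{D_1}{x_r}$ in $D_1$. This stabilizer contains $\cent D{y'}=\cent K{x_{r'}y'}$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Part (a) was proved in Section~3, so assume that $|\alpha|\leq2$. For the primes in $\alpha$, the Sylow subgroups are not normal by It\^o's Theorem. We can therefore use the notation of Section~4. By Lemma~\ref{closed}(b), it is enough to find an admissible element in some factor group of $G$. If $\alpha$ is empty, the identity is admissible. If $|\alpha|=1$, Lemma~\ref{top}(c) gives an admissible element of prime power order.

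So let $\alpha=\{q,s\}$, and assume that no factor group has an admissible element. By Lemma~\ref{closed}(a), no factor group has a non-empty closed set of $\alpha$-good elements. We reach a contradiction in five steps.

\medskip
\noindent{\bf (a)} {\sl The structure of $L=\Oh{\alpha'}G$.}

We can name the primes so that $J_q(G)$ is not properly contained in $J=J_s(G)$. Let $E$ be any top factor for $s$, and let $C$ be its centralizer in $G/J$. By Proposition~\ref{reduction}, the pair $(G/J,\irr E)$ satisfies $\nq$. In particular $E$ is a $q'$-group, and $(G/J,E)$ satisfies $\nq$ as well by Lemma~\ref{semilinear}(c).

Set $R=J_q(G/J)$. As $C$ normalizes a Sylow $q$-subgroup $Q$ of $G/J$, the normal $q'$-subgroup $R\cap C$ is centralized by $Q$, and hence by $R$. By Lemma~\ref{semilinear}, $R/(R\cap C)$ is cyclic. So $R$ is abelian, and $R\cap C\leq\cent RQ=1$. Thus $R$ is cyclic, it acts faithfully on $E$, and its order is coprime to $|E|$.

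Since $J_q(G)$ covers every top factor for $s$, we have $J\leq J_q(G)$ and $J_q(G)/J=R$. So $J$ is an $\alpha'$-group and $L/J=RSQ$, where $S$ is the normal Sylow $s$-subgroup of $G/J$. As in Section~5, $RS$ is abelian and $(L/J)'=R$. Finally, the irreducible constituents of $\chi_L$ have degree divisible by $qs$, so \emph{$L$ has an $\alpha$-good element} by part (a) of the theorem.

\medskip
In the remaining steps we consider factor groups $\ov G=G/N$ with $N\leq J$. An element of $\ov L$ is $\alpha$-good in $\ov L$ if and only if it is $\alpha$-good in $\ov G$. We denote by $\cX$ the set of $\alpha$-good $x\in\ov G$ such that, for every $r\in\tau$, the element $x_r$ is free or lies in $\ov L$. It contains all the $\alpha$-good elements of $\ov L$.

\medskip
\noindent{\bf (b)} {\sl Let $x\in\cX$, $r$ and $P$ be as in $(*)$. There is a free $y\in P$ with $x_{r'}y\in\cX$ in each of the following cases.}
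\begin{enumerate}[\upshape (i)]
\item {\sl $r$ does not divide $|\ov J|$. If $x_r\neq1$, then $y$ can be chosen to act non-trivially on a given top factor $E$ for $s$.}
\item {\sl $\ov L$ has an abelian normal Sylow $r$-subgroup $B$, which either is minimal normal in $\ov G$ or contains no free element.}
\end{enumerate}

If $x_r=1$, any free $y\in P$ will do. So assume that $x_r\neq1$, and recall that $x_r\in\ov L$.

In case (i), $r$ divides $|R|$. The preimage $F$ of $RS$ in $\ov G$ contains $x_r$ and all the Sylow $s$-subgroups of $\ov G$, and its Hall $\{r,s\}$-subgroups are abelian. If $x_{r'}$ were not $s$-good, then a Hall $\{r,s\}$-subgroup of $\cent F{x_{r'}}$ containing $x_r$ would contain a Sylow $s$-subgroup of $\ov G$ centralizing $x$. So $x_{r'}$ is $s$-good. The group $G/\cent GE$ has a top factor for $q$ of order $r$. By Lemma~\ref{top}(c), we can choose a free $y\in P$ whose image in $G/\cent GE$ is $q$-good. This $y$ has the required properties.

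In case (ii), $B$ contains no free element under either assumption, because $1\neq x_r\in B$ is not free. We apply Lemma~\ref{merge} to $B\leq\ov L$ and to a free element of $P$. The resulting $y'$ is free, and $x_{r'}y'$ is $\alpha$-good.

\medskip
\noindent{\bf (c)} {\sl All the top factors for $s$ are $p$-groups for one prime $p$.}

Otherwise we can choose $N$ so that $\ov J=E_1\times E_2$, with two top factors of coprime orders. Each non-trivial element of $E_i$ is fixed by a unique Sylow $q$-subgroup of $G/J$. Choose $e_i\in E_i$ so that these two Sylow subgroups are distinct. Then $e_1e_2\in\cX$, and $\cX$ is closed by (b), a contradiction.

\medskip
\noindent{\bf (d)} {\sl For $N=\Oh pJ$, the group $\ov L$ has no $\alpha$-good element.}

Write $\ov L=P_0\rtimes A$, where $P_0=\ov J$ and $A$ is identified with $RSQ$. For every top factor $E$ for $s$, we are in the setting of Section~5.

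Let $x\in\ov L$ be $\alpha$-good. Suppose that $x_u$ acts non-trivially on $P_0$ for some prime $u\neq p$. The elements of $\cX$ whose $u$-part acts non-trivially on $P_0$ are all $p$-good. So they form a non-empty closed set by (b)(i), a contradiction. Hence \emph{the $p'$-part of every $\alpha$-good element of $\ov L$ centralizes $P_0$}.

Thus $x_{p'}\in\oh{p'}{\ov L}$. As $R$ acts faithfully on $P_0$, the subgroup $\oh{p'}{\ov L}$ meets $\ov L{}'\leq P_0R$ trivially, so it is central in $\ov L$. It follows that $z=x_p\in P_0$ is $\alpha$-good. No $\alpha$-good element of $P_0$ is admissible. So $p\in\tau$, and every such element is non-free and centralizes $P_0$. In particular $z\in\zent{P_0}$. Moreover $\cent Rz=1$ by the previous paragraph, since $zh$ is $\alpha$-good for $h\in\cent Rz$.

By Lemma~\ref{centre}, for every top factor $E$ there is a $q$-good element of $P_0$ with non-trivial image in $E$. It is also $s$-good, so it is non-free and lies in $\ov{Y_p}$. Hence $\ov{Y_p}\cap P_0$ covers all the top factors, and $P_0\leq\ov{Y_p}$. Therefore $P_0$ is abelian and contains no free element. Now $\cX$ is closed by (b), a contradiction.

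\medskip
\noindent{\bf (e)} {\sl The final contradiction.}

Keep the notation $P_0$ and $A$. The normal subgroup $[P_0,R]$ covers all the top factors, so it equals $P_0$. Write $P_0/\Phi(P_0)=E\times W$ as an $A$-module, with $E$ a top factor. If $W\neq1$, then $Q$ acts non-trivially on $W$. For $1\neq e\in\cent EQ$ and $w\in W\setminus\cent WQ$, the element $ew$ is then $\alpha$-good, against (d). So $P_0/\Phi(P_0)=E$.

By (a) and (d) we have $\Oh pJ\neq1$. Choose now $N$ so that $M=\Oh pJ/N$ is a chief factor of $G$. It is an $\ell$-group for a prime $\ell\notin\{p,q,s\}$, and we identify $P_0$ with a Sylow $p$-subgroup of $\ov J$. By (c), $P_0$ does not centralize $M$. So $\cent M{P_0}=1$ and $\ov L=M\rtimes K$, where $K=\norm{\ov L}{P_0}\simeq P_0\rtimes A$. The normal closure of any non-trivial element of $R$ contains $P_0$. Hence every $\ell$-element of $\ov L\setminus M$ acts non-trivially on $M$.

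By Lemma~\ref{module} and part (a) of the theorem, $\ov L$ has an $\alpha$-good element $a$. By (d), $a$ is not conjugate to an element of $K$, so $a_\ell\neq1$. Since $\cent K{P_0}$ is an $\ell'$-group, $a_\ell$ centralizes no conjugate of $P_0$. Therefore the set
\[\cX_1=\{x\in\cX\;:\;x_px_\ell\text{ centralizes no conjugate of }P_0\}\]
is not empty. We show that it is closed. Let $x\in\cX_1$, $r$ and $P$ be as in $(*)$. The elements of $\cX_1$ are $p$-good, so $r\neq p$. If $r\neq\ell$, then (b)(i) applies.

Let $r=\ell$. Then $x$ centralizes $M$, so $x_\ell\in M$. As $x$ acts trivially on $\ov J/\cent{\ov J}M$, it acts trivially on $E$. By coprime action, the $\{p,\ell\}'$-part of $x$ centralizes $\ov J$. It is therefore enough to find a free $y'\in P$ such that $x_{\ell'}y'$ is $\alpha$-good and centralizes no conjugate of $P_0$. If $x_\ell=1$, any free element will do. Otherwise $M$ contains no free element, and we distinguish two cases.

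If $\ell$ does not divide $|R|$, we apply Lemma~\ref{merge} to $M\leq\ov L$ and to a free $y\in P$. The resulting $y'$ has the required properties.

If $\ell$ divides $|R|$, we apply Lemma~\ref{merge} to $M\leq\Oh{s'}{\ov G}=\ov JS$ and to an element $y\in(P\cap\ov L)\setminus M$. Then $x_{\ell'}y'$ is $s$-good and centralizes no conjugate of $P_0$. The element $y'$ is free, because it acts non-trivially on $M$. It is also $q$-good, because its image in $G/J$ is a non-trivial element of $R$.

So $\cX_1$ is a non-empty closed set of $\alpha$-good elements. This contradiction completes the proof.
\end{proof}

We can now deduce the result announced at the beginning.

\begin{ThmA}
Let $G$ be a finite solvable group, and let $p,q,r$ be distinct primes. If $pqr$ divides the degree of an irreducible character of $G$, then $pqr$ divides the size of a conjugacy class of $G$.
\end{ThmA}

\begin{proof}
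Let $\alpha$ consist of those primes among $p,q,r$ for which the Sylow subgroups of $G$ are abelian. Apply Theorem~B(a) if $|\alpha|=3$, and Theorem~B(b) otherwise.
\end{proof}

\begin{proof}[Proof of Corollary~C]
Let $\chi\in\irr G$. Suppose that $\chi(1)$ has $a$ prime divisors with abelian Sylow subgroups and $b$ with non-abelian ones. If $a\leq2$, then $a+b\leq\sigma^*(G)$ by Theorem~B(b). Otherwise, the two parts of Theorem~B give $a\leq\sigma^*(G)$ and $b+2\leq\sigma^*(G)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACDPS} Z. Akhlaghi, C. Casolo, S. Dolfi, E. Pacifici, L. Sanus, \emph{On the character degree graph of finite groups}, Ann. Mat. Pura Appl. 198 (2019), 1595--1614; arXiv:1809.10415.

\bibitem{CC} A.R. Camina, R.D. Camina, \emph{The influence of conjugacy class sizes on the structure of finite groups: a survey}, Asian-Eur. J. Math. 4 (2011), 559--588.

\bibitem{C} C. Casolo, \emph{Some linear actions of finite groups with $q'$-orbits}, J. Group Theory 13 (2010), 503--534.

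\bibitem{CD} C. Casolo, S. Dolfi, \emph{Products of primes in conjugacy class sizes and irreducible character degrees}, Israel J. Math. 174 (2009), 403--418.

\bibitem{CDPS} C. Casolo, S. Dolfi, E. Pacifici, L. Sanus, \emph{Groups whose prime graph on conjugacy class sizes has few complete vertices}, J. Algebra 364 (2012), 1--12.

\bibitem{D} S. Dolfi, \emph{Prime factors of conjugacy-classes lengths and irreducible character-degrees in finite soluble groups}, J. Algebra 174 (1995), 749--752.

\bibitem{DKP} S. Dolfi, K. Khedri, E. Pacifici, \emph{Groups whose degree graph has three independent vertices}, J. Algebra 512 (2018), 66--80.

\bibitem{Ga} P.X. Gallagher, \emph{The number of conjugacy classes in a finite group}, Math. Z. 118 (1970), 175--179.

\bibitem{Is} I.M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, New York, 1976.

\bibitem{IKMM} I.M. Isaacs, T.M. Keller, U. Meierfrankenfeld, A. Moret\'o, \emph{Fixed point spaces, primitive character degrees and conjugacy class sizes}, Proc. Amer. Math. Soc. 134 (2006), 3123--3130.

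\bibitem{Lew} M.L. Lewis, \emph{An overview of graphs associated with character degrees and conjugacy class sizes in finite groups}, Rocky Mountain J. Math. 38 (2008), 175--211.

\bibitem{MW} O. Manz, T.R. Wolf, \emph{Representations of Solvable Groups}, Cambridge University Press, Cambridge, 1993.

\bibitem{Y} R. Youmbai, \emph{A counterexample to Conjecture C}, preprint, arXiv:2611.39807.

\bibitem{Z} J. Zhang, \emph{On the lengths of conjugacy classes}, Comm. Algebra 26 (1998), 2395--2400.

\end{thebibliography}

\end{document}
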